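\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\GW}{\mathrm{GW}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Chiral rings\\ in supersymmetric coset models of conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the chiral ring of the Kazama-Suzuki coset model $G/H$ for every compact simple group $G$, every Levi subgroup $H$ and every level. For the diagonal model, the structure constants are those products of Verlinde fusion coefficients and Gromov-Witten invariants of the flag manifold $G/H$ that conserve the $U(1)$ charge. For the other models, the Verlinde algebra is replaced by the algebra of the $G/G$ coset. The proof evaluates a family of Coulomb gas integrals by means of the quantum Chevalley formula.
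\end{abstract}

\section{Introduction}
\label{sec:1}

A Wess-Zumino-Witten (WZW) model with a compact simple target group may be coupled to the gauge field of a subgroup acting by conjugation. The result is a coset model of conformal field theory \cite{GKO,GK}. If the target is not simply connected, large gauge transformations can obstruct the coupling \cite{GSW}. De Fromont, Gaw\c{e}dzki and Tauber \cite{FGT} found, for a wide class of subgroups, which coset models escape this obstruction. Here we turn from the existence of the models to their operator product, in the family where it has a finite-dimensional core. Let $G$ be the simply connected cover of the target and let $H\subset G$ be a Levi subgroup, i.e.\ the centralizer of a torus, so that $G/H$ is a flag manifold. After the addition of free fermions with values in $\g/\h$, the coset model acquires $N=2$ superconformal symmetry \cite{KS}. Its chiral primary fields multiply without singularities and form the chiral ring \cite{LVW}. This ring is the algebra of observables of the topologically twisted model, and it gives Yukawa couplings when the model is used to compactify a string theory.

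The chiral primary fields were enumerated in \cite{LVW,HT}. Their product has been described in special families, mostly through Landau-Ginzburg potentials. The best known are the simply laced hermitian symmetric models at level one, where Lerche, Vafa and Warner related the ring to $H^*(G/H)$ \cite{LVW}, and the $\mathbb{CP}^n$ models \cite{Gep}. Nemeschansky and Warner \cite{NW} argued from a free field description that, for hermitian symmetric $G/H$, a subring of the chiral ring deforms to the Verlinde algebra. The problem was also approached through functional integrals \cite{W1,BHT} and twisted K-theory \cite{SN}. To our knowledge, no general formula for the product has been given.

We obtain such a formula. Let $k\geq0$ be the level and $\kappa=k+h^\vee$. In the diagonal model with gauge group $H$, the chiral primary fields are labeled by pairs $(\lambda,u)$, where $\lambda$ is an integrable weight of level $k$ and $u$ is a minimal representative of a class in $W/W_H$. Their $U(1)$ charges are
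\begin{equation}
j(\lambda,u)\,=\,\ell(u)+\frac2\kappa\,\big(\rho-\rho_H,\ u^{-1}(\lambda+\rho)-\rho\big).
\label{charge}
\end{equation}
We prove that, after a rescaling of the fields by positive numbers,
\begin{equation}
(\lambda,u)\cdot(\mu,v)\ =\sum_{\substack{\nu,\,w,\,d\\ j(\nu,w)=j(\lambda,u)+j(\mu,v)}}
N_{\lambda\mu}^{\nu}\ \GW_{uv}^{w,d}\ \,(\nu,w).
\label{main}
\end{equation}
Here $N_{\lambda\mu}^\nu$ are the fusion coefficients at level $k$, and $\GW_{uv}^{w,d}$ are the Gromov-Witten invariants in the product $\sigma_u\sigma_v=\sum\GW_{uv}^{w,d}q^d\sigma_w$ of Schubert classes in the small quantum cohomology $QH^*(G/H)$. The chiral ring is thus an associated graded ring of the tensor product of the Verlinde algebra with $QH^*(G/H)$. Theorem \ref{thm:main} gives the result for non-diagonal models as well, including those with non-simply connected targets. In the special case $\lambda=\mu=0$, $d=0$, one finds the product that Belkale and Kumar related to the cohomology of the nilradical \cite{BK1}.

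The product is defined in Sec.\,\ref{sec:2}. In Sec.\,\ref{sec:3}, we perturb the model in which $H$ is a maximal torus by all screening charges. Unitarity of the $N=2$ algebra makes the resulting Coulomb gas integrals converge and obey an associativity law. The idea of treating screening charges as a perturbation comes from \cite{NW}, and the associativity argument is a rigorous form of the one in \cite{DVV}. For dominant weights, the integrals are the scalar products of conformal blocks proposed by Falceto, Gaw\c{e}dzki and Kupiainen \cite{FaGK}, whose convergence and flatness were proved by Ramadas \cite{Ram} and Belkale \cite{Bel}. The central step is Sec.\,\ref{sec:4}, where we show that for all other weights the integral is that scalar product times a Gromov-Witten invariant. Sec.\,\ref{sec:5} deduces the main theorem. Sec.\,\ref{sec:6} treats field identifications, locates the anomaly of \cite{FGT} in the ring and gives examples.

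\section{Product of chiral primary fields}
\label{sec:2}

\subsection{The fields}

Let $\ft\subset\h\subset\g$ be the complexified Lie algebras of a maximal torus $T$, of $H$ and of $G$. We denote by $\Phi$ the set of roots, by $\alpha_i$ the simple roots, by $W$ the Weyl group, by $\rho$ the Weyl vector, and by $Q^\vee$ and $P^\vee$ the coroot and coweight lattices. The corresponding objects for $\h$ carry the subscript $H$. We assume that the simple roots of $\h$ are among the $\alpha_i$. The invariant form $(\,,)$, for which long roots have square length $2$, identifies $\ft$ with its dual. Root vectors satisfy $(e_\alpha,e_{-\alpha})=1$ and $e_\alpha^\dagger=e_{-\alpha}$, and those with $\alpha<0$ span $\fn_-$. Let $P_k$ be the set of integrable weights of level $k$, and $L_\lambda$ the corresponding unitary modules of the affine algebra $\hat\g$.

Let $F_\h$ be the Neveu-Schwarz Fock space of fermions $\psi^x$, $x\in\h^\perp$, with $\psi^x(z)\psi^y(w)\sim(x,y)/(z-w)$. Write $\psi_\alpha$ for $\psi^{e_\alpha}$. The total currents of $\h$ act unitarily on $L_\lambda\otimes F_\h$. We denote by $M_{\lambda,\mu}$ the space of highest weight vectors of weight $\mu$ for this action of $\hat\h$. The mutually adjoint fields
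\begin{equation}
G^\pm=\frac1{\sqrt\kappa}\Big(\sum_\alpha e_{\pm\alpha}\,\psi_{\mp\alpha}
-\frac12\sum_{\alpha,\beta}\psi_{\mp\alpha}\,\psi_{\mp\beta}\,\psi^{[e_{\pm\alpha},e_{\pm\beta}]}\Big),
\qquad\alpha,\beta\in\Phi^+\setminus\Phi_H,
\label{Gpm}
\end{equation}
commute with $\hat\h$ and generate an $N=2$ algebra whose Virasoro modes $L_n$ are those of the coset \cite{KS,HT}. Put $\cQ=G^+_{-1/2}$ and $\cG=G^-_{-1/2}$, so that $\cQ^\dagger=G^-_{1/2}$. We shall use the relations
\begin{equation}
\begin{gathered}
\{\cQ,\cG\}=L_{-1},\qquad\{\cQ,\cQ^\dagger\}=\Delta\equiv L_0-\tfrac12J_0,\qquad
\{\cG,\cG^\dagger\}=\Delta+J_0,\\
\cQ^2=\cG^2=\{\cG,\cQ^\dagger\}=0,\qquad[\Delta,\cG]=\cG .
\end{gathered}
\label{N2}
\end{equation}
On $M_{\lambda,\mu}$ one has $J_0=N+2(\rho-\rho_H,\mu)/\kappa$. Here $N=\sum_{\alpha>0}N_\alpha$, and $N_\alpha$ is the fermion number that is raised by $\psi_{-\alpha}$ and lowered by $\psi_\alpha$. The operator $\Delta$ has finite-dimensional eigenspaces in $M_{\lambda,\mu}$. Its eigenvalues are non-negative and equal to $(|\lambda+\rho|^2-|\mu+\rho|^2)/2\kappa$ modulo $1$, so they have a common denominator $n_0$ that depends only on $\g$ and $k$. The chiral primary vectors are the elements of $\ker\Delta=\ker\cQ\cap\ker\cQ^\dagger$.

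View a real affine root $a=\alpha+n\delta$ as the function $a(\xi)=(\alpha,\xi)+n\kappa$. Call an integral weight $\xi$ \emph{regular} if no $a$ vanishes on it. Such a weight has a unique expression
\begin{equation}
\xi=u^{-1}(\lambda+\rho)-\kappa d,\qquad\lambda\in P_k,\quad u\in W,\quad d\in Q^\vee,
\label{xi}
\end{equation}
and we say that it has \emph{type} $\lambda$. The weights of a given type form a free orbit of the affine Weyl group, with one point in each alcove. Put
\begin{equation}
\ell(\xi)=-\sum_{\alpha>0}\big\lfloor(\xi,\alpha)/\kappa\big\rfloor=\ell(u)+2(\rho,d).
\label{length}
\end{equation}
Call $\xi$ \emph{$H$-dominant} if $0<(\xi,\alpha)<\kappa$ for all $\alpha\in\Phi_H^+$.

The classification of \cite{LVW,HT} reads as follows. The space $M_{\lambda,\xi-\rho}$ contains a chiral primary vector if and only if $\xi$ is an $H$-dominant regular weight of type $\lambda$. That vector is unique up to a factor, and we normalize it to be the unit vector
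\begin{equation}
\varphi_\xi=v_\xi\otimes\Omega_\xi .
\end{equation}
Here $v_\xi\in L_\lambda$ is the extremal vector annihilated by the modes $e_a$ with $a(\xi)>0$, and $\Omega_\xi\in F_\h$ is the state annihilated by the modes $\psi_a$ with $a(\xi)>0$. For $\alpha>0$, we mean by $\psi_{\pm\alpha+n\delta}$ the mode of $\psi_{\pm\alpha}$ of index $n\pm\frac12$. The state $\Omega_\xi$ has $N_\alpha=-\lfloor(\xi,\alpha)/\kappa\rfloor$, and hence $N=\ell(\xi)$.

\subsection{The product}

Let $V_{\lambda\mu}^\nu$ be the space of intertwining operators from $L_\lambda\otimes L_\mu$ to $L_\nu$. It has dimension $N_{\lambda\mu}^\nu$. By a \emph{unitary structure} we mean a choice of scalar products on these spaces for which the fusing isomorphisms
$\bigoplus_\nu V_{\lambda_1\lambda_2}^\nu\otimes V_{\nu\lambda_3}^{\lambda_4}\cong\bigoplus_\nu V_{\lambda_2\lambda_3}^\nu\otimes V_{\lambda_1\nu}^{\lambda_4}$ are unitary. One will be exhibited in Sec.\,\ref{sec:41}.

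Two unitary structures differ by positive operators on the spaces $V_{\lambda\mu}^\nu$ whose tensor products commute with fusing. The logarithms of these operators form a Davydov-Yetter $2$-cocycle of the identity functor of the fusion category of $\hat\g$. Every such cocycle is a coboundary (Ocneanu rigidity, Theorem 2.27 of \cite{ENO}). Hence the two structures differ by factors $r(\lambda)r(\mu)/r(\nu)$ with $r>0$, which only rescale the fields. For $\hat\h$, we combine a unitary structure of the semisimple part with the standard normalization of the vertex operators of the center.

The theory to be gauged has a state space $\bigoplus B_{\lambda\lambda'}\otimes L_\lambda\otimes\overline{L_{\lambda'}}$ with finite-dimensional multiplicity spaces. Write $B_\lambda=B_{\lambda\lambda}$. For $b\in B_\lambda$ and $b'\in B_\mu$, its operator product has components
\begin{equation}
C^\nu(b,b')\ \in\ B_\nu\otimes V_{\lambda\mu}^\nu\otimes\overline{V_{\lambda\mu}^\nu}.
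\label{C}
\end{equation}
Contracting the last two factors with the scalar product gives elements $(b\,b')_\nu\in B_\nu$. They define the algebra $B=\bigoplus B_\lambda$ of the $G/G$ coset. In the diagonal model, whose target is $G$, one has $B_\lambda=\mathbb C$ and $C^\nu=\sum Y\otimes\bar Y$, summed over an orthonormal basis. Then $B$ is the Verlinde algebra.

We use the algebraic definition of the coset model, see e.g.\ \cite{GKO,FFRS}. Before field identifications, its state space is $\bigoplus B_{\lambda\lambda'}\otimes M_{\lambda,\mu}\otimes\overline{M_{\lambda',\mu}}$. Its operator product is obtained by tensoring (\ref{C}) with the fermionic vertex operators, decomposing the result into intertwining operators of $\hat\h$, and contracting these with their scalar product. Since $\xi$ determines its type, the fields that are chiral primary on both sides span
\begin{equation}
R=\bigoplus_{\xi}B_\lambda\otimes E_\xi,\qquad E_\xi=\varphi_\xi\otimes\bar\varphi_\xi,
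\end{equation}
where $\xi$ runs over the $H$-dominant regular weights and $\lambda$ is its type.\footnote{If left and right fermions are made to anticommute, the product acquires the signs $(-1)^{\ell(\xi)\ell(\xi')}$. They are removed by multiplying $E_\xi$ by $\ii^{\ell(\xi)^2}$.} Field identifications are postponed to Sec.\,\ref{sec:6}.

From now on, $Y\in V_{\lambda\mu}^\nu$ will also denote its tensor product with the vertex operator of the fermions. For $H$-dominant $\xi,\xi',\eta$ of types $\lambda,\mu,\nu$, let ${\rm res}_{\xi\xi'}^\eta Y$ be the component of $Y$ between the $\hat\h$-modules generated by $\varphi_\xi,\varphi_{\xi'}$ and $\varphi_\eta$. It is an intertwining operator of $\hat\h$.
\medskip

\noindent{\bf Summarizing:} the coefficient of $E_\eta$ in the product of $b\otimes E_\xi$ and $b'\otimes E_{\xi'}$ is the contraction of $C^\nu(b,b')$ with the hermitian form
\begin{equation}
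V_{\lambda\mu}^\nu\ni Y\ \longmapsto\ \big\|{\rm res}_{\xi\xi'}^\eta Y\big\|^2 .
\label{res}
\end{equation}
In the diagonal model, it is the trace of that form. Our task is to compute (\ref{res}).

\section{Coulomb gas integrals}
\label{sec:3}

In this section and the next one, we take $\h=\ft$. Every regular weight then labels a chiral primary vector.

\subsection{Forms on the moduli space}

Let $\Psi$ be a genus zero conformal block with inputs $L_{\lambda_1},\dots,L_{\lambda_n}$ at distinct points $z_1,\dots,z_n\in\mathbb C$, $n\geq2$, and with output $L_\nu$. Thus $\Psi$ is a linear combination of products of intertwining operators applied to the vacuum, continued analytically in $z$. We include the fermions as before. For $f_j\in M_{\lambda_j,\mu_j}$, remove the contribution of $\hat\ft$ by setting
\begin{equation}
[f_1,\dots,f_n]_\Psi=\prod_{i<j}(z_i-z_j)^{-(\mu_i,\mu_j)/\kappa}\ \,\Pi\,\Psi(f_1\otimes\dots\otimes f_n),
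\end{equation}
where $\Pi$ projects orthogonally onto the completion of $M_{\nu,\sum\mu_j}$. Let $P_\epsilon$ project onto the eigenspace $\Delta=\epsilon$. The bracket has the following standard properties.
\begin{enumerate}
\item Applying $\cQ$, $\cG$ or $\cQ^\dagger$ to the bracket gives the graded sum over $j$ of the actions on $f_j$ of $\cQ$, $\cG$ or $\cQ^\dagger+z_j\cG$, respectively.
\item The derivative in $z_j$ is given by the action of $L_{-1}$ on $f_j$.
\item Let $z_j=z+y_j$ for $j$ in a subset $S$, with small $y_j$. Every branch of $\Psi$ is a finite sum of compositions of a block $\Psi'$ with inputs $S$ and a block $\Psi''$. Up to a constant phase, the bracket is the corresponding sum of the convergent series
$\sum_\epsilon\big[P_\epsilon[(f_j)_{j\in S}]_{\Psi'}(y),\,(f_j)_{j\notin S}\big]_{\Psi''}$, with the first argument placed at $z$.
\end{enumerate}
The first property is the commutator formula for the fields (\ref{Gpm}), which commute with $\Pi$. The other two are the derivative and factorization properties of WZW blocks \cite{TUY,Hu}, divided by the same properties of the Heisenberg blocks.

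Take regular weights $\xi_j$ of types $\lambda_j$. With the $\dd z_j$ treated as odd, consider the inhomogeneous vector-valued form
\begin{equation}
\Xi=\big[(1+\dd z_1\cG)\varphi_{\xi_1},\dots,(1+\dd z_n\cG)\varphi_{\xi_n}\big]_\Psi .
\end{equation}
Let $\iota_0$ and $\iota_1$ be the contractions with $\sum\partial_{z_j}$ and $\sum z_j\partial_{z_j}$. By (\ref{N2}), a chiral primary vector satisfies $\cQ\cG\varphi=L_{-1}\varphi$ and $\cQ^\dagger\cG\varphi=0$. Properties 1 and 2 therefore give
\begin{equation}
(\dd+\cQ)\,\Xi=0,\qquad\iota_0\Xi=\cG\,\Xi,\qquad\iota_1\Xi=\cQ^\dagger\Xi,
\qquad\text{and hence}\quad(\dd\iota_1+\iota_1\dd)\,\Xi=\Delta\Xi .
\label{descent}
\end{equation}
Put $\eta=\rho+\sum(\xi_j-\rho)$ and define a scalar form $\omega_\Psi$ by $P_0\Xi=\omega_\Psi\,\varphi_\eta$. It is taken to be zero unless $\eta$ is regular of type $\nu$. Since $P_0\cQ=P_0\cG=P_0\cQ^\dagger=0$, the form $\omega_\Psi$ is closed and is annihilated by $\iota_0$ and $\iota_1$. It descends to a multivalued form on the moduli space $\cM_{0,n+1}$ of the points $z_1,\dots,z_n,\infty$.

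The boundary of $\overline\cM_{0,n+1}$ has normal crossings. Its components are the divisors $D_S\cong\overline\cM_{0,|S|+1}\times\overline\cM_{0,n-|S|+2}$, $2\leq|S|<n$, on which the points of $S$ collide \cite{Keel}. Near a point of the open stratum of $D_S$, write $z_j=z+\tau x_j$ for $j\in S$, with two of the $x_j$ fixed at $0$ and $1$. Then $D_S=\{\tau=0\}$. Let $\Xi'$ be the form built from $\Psi'$ and the fields in $S$. By property 3 and (\ref{descent}), these fields may be replaced in $\Xi$ by the single insertion
\begin{equation}
\sum_{\epsilon\geq0}\ \tau^\epsilon\,(1+\dd z\,\cG)\Big(1+\frac{\dd\tau}\tau\,\cQ^\dagger\Big)P_\epsilon\,\Xi'(x)
\label{ope}
\end{equation}
at $z$. The only possible logarithmic pole is in the term $\epsilon=0$, and it is absent because $\cQ^\dagger P_0=0$. Hence (\ref{ope}) is a holomorphic form in the variable $\tau^{1/n_0}$. Its restriction to $\tau=0$ is $(1+\dd z\,\cG)P_0\Xi'$.

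This holds on every branch. Near a point where several divisors $\tau_l=0$ meet, $\omega_\Psi$ is consequently single-valued in the variables $\tau_l^{1/n_0}$ and holomorphic outside a set of codimension two. Hartogs' theorem then gives

\begin{prop}\label{prop:ext}
Near any point of $\overline\cM_{0,n+1}$, each branch of $\omega_\Psi$ extends to a closed holomorphic form after the local equations of the boundary divisors are replaced by their $n_0$-th roots. In each bidegree, its restriction to $D_S$ equals $\sum\omega_{\Psi'}\wedge\omega_{\Psi''}$ up to a constant phase, with the intermediate weight $\rho+\sum_{j\in S}(\xi_j-\rho)$.
\end{prop}

\subsection{Screening charges}

The weights $\rho-\alpha_i$ are regular of type $0$, with $\varphi_{\rho-\alpha_i}=\psi_{-\alpha_i}$. For $x\in\fn_-$, Eq.\,(\ref{Gpm}) gives $\cG\psi^x=\kappa^{-1/2}\hat x$, where
\begin{equation}
\hat x=x+\sum_{\beta>0}\psi^{[x,e_{-\beta}]}\,\psi_\beta .
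\label{hatx}
\end{equation}
The modes of the currents $\hat x$ represent the loop algebra $\fn_-[t,t^{-1}]$. They act on the modes of the fermions $\psi^y$, $y\in\fn_-$, by the adjoint representation.

Let $\xi,\xi',\eta$ be regular of types $\lambda,\mu,\nu$, and let $Y\in V_{\lambda\mu}^\nu$. Suppose that
\begin{equation}
\gamma\equiv\xi+\xi'-\rho-\eta=\sum_im_i\alpha_i,\qquad m_i\in\mathbb Z_{\geq0},
\label{gamma}
\end{equation}
and put $m=\sum m_i$. Insert into the block $Y$ the fields $\varphi_\xi$ and $\varphi_{\xi'}$, together with $m_i$ copies of $\varphi_{\rho-\alpha_i}$ for each $i$. Let $\omega$ be the component of degree $m$ of the resulting form. With $|\omega|^2=\ii^{m^2}\omega\wedge\bar\omega$, define
\begin{equation}
I_{\xi\xi'}^\eta(Y)=\frac1{\prod m_i!}\int_{\cM_{0,m+3}}|\omega|^2 .
\label{I}
\end{equation}
If (\ref{gamma}) fails, we set $I_{\xi\xi'}^\eta=0$. Placing $\varphi_\xi,\varphi_{\xi'}$ at $1,0$ and listing the inserted simple roots as $\beta_1,\dots,\beta_m$, we get
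\begin{equation}
\begin{gathered}
I_{\xi\xi'}^\eta(Y)=\frac{(2/\kappa)^m}{\prod m_i!}\int_{\mathbb C^m}
\Big|U(t)\,\big\langle\varphi_\eta,\ \hat e_{-\beta_1}(t_1)\cdots\hat e_{-\beta_m}(t_m)\,Y(\varphi_\xi,1)\,\varphi_{\xi'}\big\rangle\Big|^2\,\dd^{2m}t,\\
U(t)=\prod_l(t_l-1)^{(\beta_l,\xi-\rho)/\kappa}\ t_l^{(\beta_l,\xi'-\rho)/\kappa}\ \prod_{l<l'}(t_l-t_{l'})^{-(\beta_l,\beta_{l'})/\kappa}.
\end{gathered}
\label{CG}
\end{equation}
The matrix element is rational in $t$, so the integrand is single-valued. The integral converges by Proposition \ref{prop:ext} and defines a non-negative hermitian form on $V_{\lambda\mu}^\nu$. Conservation of $N$ shows that it vanishes unless $\ell(\eta)=\ell(\xi)+\ell(\xi')$. Together with (\ref{length}) and (\ref{gamma}), this leaves finitely many $\eta$ for given $\xi,\xi'$.

Now take a block $\Psi$ with three inputs and regular weights $\xi_1,\xi_2,\xi_3,\eta$ of the corresponding types, with $\xi_1+\xi_2+\xi_3-2\rho-\eta=\sum m_i\alpha_i$ and $m_i\in\mathbb Z_{\geq0}$. Insert $m$ fields $\varphi_{\rho-\alpha_i}$ as above. Let $\pi:\overline\cM_{0,m+4}\to\overline\cM_{0,4}$ forget their positions, and use the coordinate $x$ on $\overline\cM_{0,4}$ given by $(z_1,z_2,z_3)=(1,x,0)$. Fix a branch of $\Psi$ for $0<x<1$. If $\omega$ is again the component of degree $m$, then $|\omega|^2$ is a closed single-valued $2m$-form on the $(2m+1)$-dimensional preimage of that interval in $\cM_{0,m+4}$.

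Compactify this preimage by passing to polar coordinates $\tau_l=r_l^{n_0}e^{\ii\theta_l}$ along the boundary divisors. The fibers of $\pi$ over $0$ and $1$ are reduced sums of boundary divisors \cite{Keel}, so that $x$, or $1-x$, is locally a product of some of the $\tau_l$. We thus obtain a compact manifold with corners. By Proposition \ref{prop:ext}, the form $|\omega|^2$ is smooth on it, and its restriction to a face $r_l=0$ is pulled back from the corresponding divisor. If that divisor dominates $\overline\cM_{0,4}$, the face maps to a set of dimension $2m-1$ and the restriction vanishes. If it lies over $0$ or $1$, the face maps onto it with degree one. The Stokes theorem yields
\begin{equation}
\sum_{S\cap\{1,2,3\}=\{1,2\}}\int_{D_S}|\omega|^2\ =\sum_{S\cap\{1,2,3\}=\{2,3\}}\int_{D_S}|\omega|^2 .
\end{equation}
On each side, there are $\prod\binom{m_i}{m_i'}$ subsets $S$ that contain $m_i'$ copies of $\varphi_{\rho-\alpha_i}$ for every $i$. The numbers $m_i'$ determine the intermediate weight $\zeta$, and the type of $\zeta$ selects one channel of $\Psi$. Dividing by $\prod m_i!$ and using Proposition \ref{prop:ext} once more, we obtain

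\begin{prop}\label{prop:ass}
For every block $\Psi$ with three inputs,
\begin{equation}
\sum_\zeta\big(I_{\xi_1\xi_2}^\zeta\otimes I_{\zeta\xi_3}^\eta\big)(\Psi)
=\sum_\zeta\big(I_{\xi_2\xi_3}^\zeta\otimes I_{\xi_1\zeta}^\eta\big)(\Psi),
\end{equation}
where each hermitian form is evaluated on the component of $\Psi$ in the corresponding channel.
\end{prop}

\noindent If the $m_i$ are not all non-negative integers, both sides are zero.

\section{Evaluation of the integrals}
\label{sec:4}

Let $A_\lambda$ be the span of the $E_\xi$ with $\xi$ of type $\lambda$. Each $Y\in V_{\lambda\mu}^\nu$ defines a bilinear map
\begin{equation}
A_\lambda\times A_\mu\to A_\nu,\qquad E_\xi*_YE_{\xi'}=\sum_\eta I_{\xi\xi'}^\eta(Y)\,E_\eta .
\end{equation}
We omit $Y$ when $\lambda=0$ and $Y$ is the action of the vacuum module on $L_\mu$. Apply Proposition \ref{prop:ass} to a block $Y$ with one extra input from the vacuum module, for each ordering of the inputs. This shows that $(A_0,*)$ is an associative algebra, that each $A_\lambda$ is an $A_0$-module and that each $*_Y$ is $A_0$-bilinear. The algebra $A_0$ is commutative because the vacuum blocks are symmetric in their inputs. We shall identify all these objects.

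\subsection{Weights in the fundamental alcove}
\label{sec:41}

Take $\xi=\lambda+\rho$ and $\xi'=\mu+\rho$. Then $\Omega_\xi$ and $\Omega_{\xi'}$ are the vacuum. The currents (\ref{hatx}) do not contain $\psi_{-\alpha_i}$, so they cannot raise $N_{\alpha_i}$. Hence the matrix element in (\ref{CG}) vanishes unless $(\eta,\alpha_i)>0$ for all $i$. In that case all $N_\alpha$ are non-positive on $\Omega_\eta$. Their sum must be zero, so they all vanish and $\eta=\nu+\rho$.

The fermionic part of (\ref{hatx}) lowers the weight and so drops out between vacuum states. It follows that
\begin{equation}
\|Y\|^2\equiv I_{\lambda+\rho,\,\mu+\rho}^{\nu+\rho}(Y)
\label{norm}
\end{equation}
is given by (\ref{CG}) with the $\varphi$'s replaced by highest weight vectors and $\hat e_{-\beta}$ by $e_{-\beta}$. This is the integral studied in \cite{FaGK,Ram,Bel}. Suppose that it vanishes. Taking iterated residues of the matrix element at $1$ and $0$, we find that $\langle v_{\nu+\rho},Y(Xv_{\lambda+\rho},1)X'v_{\mu+\rho}\rangle=0$ for all $X,X'\in U(\fn_-)$. Then the $\g$-homomorphism induced by $Y$ on the lowest energy spaces is zero, and so is $Y$. Together with Proposition \ref{prop:ass}, this gives

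\begin{prop}\label{prop:unit}
The forms (\ref{norm}) define a unitary structure, and $E_{\lambda+\rho}*_YE_{\mu+\rho}=\|Y\|^2E_{\nu+\rho}$.
\end{prop}

\subsection{Chevalley formula}
\label{sec:42}

Let $QH$ be the ring $QH^*(G/T)$ with complex coefficients and with the variables $q$ inverted. For $\xi$ as in (\ref{xi}), put $\sigma(\xi)=q^d\sigma_u$. For each fixed type, these elements form a basis of $QH$.

Write $\xi\lessdot\eta$, and call this a \emph{cover}, if $\ell(\eta)=\ell(\xi)+1$ and $\eta=s_a\xi$ for a real affine root $a$. We may take $a=-\beta+n\delta$ with $\beta=\beta(\xi,\eta)>0$. The image of $\xi$ under such a reflection has the labels $(\lambda,\,us_\beta,\,d+p\beta^\vee)$ for some $p\in\mathbb Z$. Since $\ell(s_\beta)\leq2(\rho,\beta^\vee)-1$, the condition on lengths forces $p\in\{0,1\}$. It also shows that a cover starting at $\xi$ is determined by $\beta$, and that $\xi-\eta$ is a positive multiple of $\beta^\vee$. The two values of $p$ give exactly the classical and the quantum terms of the Chevalley formula of Peterson, Fulton and Woodward \cite{FW}. That formula therefore reads
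\begin{equation}
\sigma_x\,\sigma(\xi)=\sum_{\xi\lessdot\eta}\big(x,\beta(\xi,\eta)^\vee\big)\,\sigma(\eta),
\qquad\sigma_x\equiv\sum_i(x,\alpha_i^\vee)\,\sigma_{s_i},\quad x\in\ft .
\label{chev}
\end{equation}

We compare it with the action on $A_\lambda$ of the elements $D_x=\sum_i(x,\alpha_i)E_{\rho-\alpha_i}$ of $A_0$. Let $\xi,\eta$ have type $\lambda$, with $\xi-\eta=\sum m_i\alpha_i\neq0$ and $m_i\in\mathbb Z_{\geq0}$. Consider the top degree form $\omega$ with the inputs $\varphi_\xi$ and $m_i$ copies of $\varphi_{\rho-\alpha_i}$ for each $i$. Put $K(\xi,\eta)=\int|\omega|^2/\prod m_i!$, and put $K=0$ for all other pairs. The same form computes $I_{\rho-\alpha_i,\,\xi}^\eta$ for every $i$, with one copy of $\varphi_{\rho-\alpha_i}$ no longer counted as a screening charge. Only the factorials in (\ref{I}) change, so that $I_{\rho-\alpha_i,\,\xi}^\eta=m_iK(\xi,\eta)$. Thus
\begin{equation}
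D_x*E_\xi=\sum_\eta(x,\xi-\eta)\,K(\xi,\eta)\,E_\eta .
\label{D}
\end{equation}

Place $\varphi_\xi$ at the origin and expand $\omega$ in modes. We see that $K(\xi,\eta)>0$ if and only if $\langle\varphi_\eta,X\varphi_\xi\rangle\neq0$ for some product $X$ of modes of the currents $\hat e_{-\alpha_i}$ and of exactly one mode of a fermion $\psi_{-\alpha_i}$. By taking commutators, we may allow arbitrary negative roots in $X$. Proposition \ref{prop:A} of Appendix \ref{app:1} shows that such a matrix element vanishes unless $\xi\lessdot\eta$.

Conversely, let $\xi\lessdot\eta=s_a\xi$ lie in adjacent alcoves, with $a=-\beta+n\delta$. Then $\Omega_\eta$ is proportional to $\psi_a\Omega_\xi$, and $v_\eta$ to $e_a^{\,l}v_\xi$ for some $l\geq0$. Comparison of the weights in $L_\lambda$ gives
\begin{equation}
\langle\varphi_\eta,\ \psi_a\,\hat e_a^{\,l}\,\varphi_\xi\rangle
=\langle v_\eta,e_a^{\,l}v_\xi\rangle\,\langle\Omega_\eta,\psi_a\Omega_\xi\rangle\neq0 .
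\end{equation}
Hence (\ref{D}) has the form (\ref{chev}) with each term multiplied by a number $c(\xi,\eta)\geq0$, which is positive for adjacent alcoves. The operators $D_x$ commute. By Proposition \ref{prop:B} of Appendix \ref{app:2}, this forces $c(\xi,\eta)=n(\xi)/n(\eta)$ for a positive function $n$. We arrive at

\begin{prop}\label{prop:chev}
There is a unique positive function $n$ on regular weights, with $n(\lambda+\rho)=1$, such that the linear isomorphisms
\begin{equation}
A_\lambda\to QH,\qquad\tilde E_\xi\equiv E_\xi/n(\xi)\ \mapsto\ \sigma(\xi),
\label{iso}
\end{equation}
turn the action of $D_x$ into multiplication by $\sigma_x$.
\end{prop}

\subsection{General weights}

It remains to identify the variables $q$. For $d\in Q^\vee$, the vector $\varphi=\varphi_{\rho-\kappa d}$ has $J_0=0$. By (\ref{N2}), $\cG\varphi=0$. If $\varphi$ is inserted at $z_1$, the form $\omega_\Psi$ is thus annihilated by contraction with $\partial_{z_1}$, as well as by $\iota_0$ and $\iota_1$. With three or more inputs, these three vector fields are independent, and the component of top degree on the moduli space vanishes. So only the term without screening charges survives, and $\tilde E_{\rho-\kappa d}*\tilde E_\xi$ is a multiple of $\tilde E_{\xi-\kappa d}$. In particular, $E_\rho$ acts as the identity.

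The action of $\tilde E_{\rho-\kappa d}$ commutes with all $D_x$, so the multiple is the same at both ends of any cover. Hence $\tilde E_{\rho-\kappa d}$ acts on $A_\lambda\cong QH$ as $c_\lambda(d)\,q^d$ for a constant $c_\lambda(d)$. Evaluation on the unit $E_\rho$ gives $c_0(d)=1$. The ring $QH$ is generated by the $\sigma_x$ and the $q^d$. It follows that (\ref{iso}) is an isomorphism of algebras for $\lambda=0$, and that each $c_\lambda$ is a character of $Q^\vee$.

For an orthonormal basis $x_l$ of $\ft$, the ring $QH$ satisfies the quadratic relation \cite{Kim}
\begin{equation}
\sum_l\sigma_{x_l}^2=\sum_i(\alpha_i^\vee,\alpha_i^\vee)\,q^{\alpha_i^\vee}.
\end{equation}
Let both sides act on $A_\lambda$ as elements of $A_0$. The left side acts as multiplication by itself, whereas the $i$-th term on the right acquires the factor $c_\lambda(\alpha_i^\vee)$. Therefore $c_\lambda=1$. This shows that $A_\lambda$ is the free $A_0$-module generated by $E_{\lambda+\rho}$ and that (\ref{iso}) is a map of modules.

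Being $A_0$-bilinear, $*_Y$ is now determined by Proposition \ref{prop:unit}: it is $\|Y\|^2$ times the product of $QH$. Define $\GW_{\xi\xi'}^\eta$ by $\sigma(\xi)\sigma(\xi')=\sum\GW_{\xi\xi'}^\eta\,\sigma(\eta)$, with $\eta$ running over the weights of type $\nu$. We have proved

\begin{prop}\label{prop:CG}
For all regular weights $\xi,\xi',\eta$ of types $\lambda,\mu,\nu$ and all $Y\in V_{\lambda\mu}^\nu$, the Coulomb gas integral (\ref{CG}) equals
\begin{equation}
I_{\xi\xi'}^\eta(Y)=\frac{n(\xi)\,n(\xi')}{n(\eta)}\ \GW_{\xi\xi'}^\eta\ \|Y\|^2 .
\label{eval}
\end{equation}
\end{prop}

\paragraph{Example: $\g=\mathfrak{sl}(2)$, $k=1$.} Write weights as integers, with $\rho=1$, $\alpha=2$ and $\kappa=3$. Let $Y\in V_{11}^0$ pair the two unit weight vectors of lowest energy with coefficient $\pm1$. The integrals $\|Y\|^2=I_{2,2}^{1}(Y)$, $I_{-1,2}^{-2}$ and $I_{-1,-1}^{-5}$ contain one screening charge each, and all three equal $c=\frac23\int|t(1-t)|^{-4/3}\dd^2t$. Hence $n(-1)=1$ and $n(-2)=n(-5)=1/c$. Using $\sigma_s^2=q$, Eq.\,(\ref{eval}) predicts $I_{2,-2}^{-1}(Y)=I_{-2,-2}^{-5}(Y)=1$. These two contain no screening charge, and the prediction may be checked directly.

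\section{Levi subalgebras}
\label{sec:5}

We return to a general $\h$ and compute (\ref{res}). We use the unitary structure (\ref{norm}) for $\hat\g$.

Proposition \ref{prop:unit} applies to each simple ideal of $\h$. The level of the total currents of $\h$, shifted by half of the Killing form of $\h$, is the restriction of $\kappa\,(\,,)$. So the exponents in $U(t)$ are the same for $\h$ as for $\g$. A change of the constant attached to each screening charge only rescales the fields, since the $m_i$ are linear in the weights. We may therefore compute norms of intertwining operators of $\hat\h$ from (\ref{CG}), using highest weight vectors and the currents of the simple roots of $\h$.

Let $\xi,\xi',\eta$ be $H$-dominant and let $\gamma=\xi+\xi'-\rho-\eta$. The operator ${\rm res}_{\xi\xi'}^\eta Y$ vanishes unless $\gamma$ is a sum of simple roots of $\h$. Suppose that it is. The Fock space $F_\ft$ is the product of $F_\h$ and of the Fock space of the $\psi_\alpha$ with $\alpha\in\Phi_H$. In the three chiral primary vectors of the model with $\h=\ft$, the second factor is the vacuum. For a simple root $\beta$ of $\h$, the current $\hat e_{-\beta}$ is the sum of the total current on $L_\lambda\otimes F_\h$ and of a term acting on the second factor. That term lowers the weight and drops out between vacuum states. The integral for $\|{\rm res}_{\xi\xi'}^\eta Y\|^2$ is thus identical to $I_{\xi\xi'}^\eta(Y)$, and Proposition \ref{prop:CG} gives

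\begin{prop}\label{prop:res}
The restriction map ${\rm res}_{\xi\xi'}^\eta$ is a scalar multiple of an isometry. The square of the scalar is $\GW_{\xi\xi'}^\eta\,n(\xi)n(\xi')/n(\eta)$ if $\gamma$ lies in the span of $\Phi_H$, and it is zero otherwise.
\end{prop}

The numbers $\GW_{\xi\xi'}^\eta$ refer to $G/T$, and we have to express them through $G/H$. The weight (\ref{xi}) is $H$-dominant if and only if, for every $\alpha\in\Phi_H^+$,
\begin{equation}
\text{either}\quad u\alpha>0,\ \ (d,\alpha)=0,\qquad\text{or}\quad u\alpha<0,\ \ (d,\alpha)=-1 .
\label{Pet}
\end{equation}
Each orbit of the affine Weyl group of $\h$ on regular weights contains exactly one such weight. The pairs $(u,d)$ satisfying (\ref{Pet}) thus correspond bijectively to their classes $([u],[d])\in W/W_H\times Q^\vee/Q_H^\vee$.

We use the following theorem of Peterson, proved by Lam and Shimozono \cite{LS}, see also \cite{Chow}. The Schubert basis of the Pontryagin ring $H_*(\Omega G)$ is indexed by the pairs $(u,d)$ with $d$ antidominant and $u\alpha_i>0$ whenever $(d,\alpha_i)=0$. Send such a basis element to $q^{[d]}\sigma_{[u]}$ if (\ref{Pet}) holds, and to zero otherwise. The resulting map $H_*(\Omega G)\to QH^*(G/H)[q^{-1}]$ is a ring homomorphism.

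Apply this theorem both to $H$ and to $T$. If $\xi,\xi',\eta$ are $H$-dominant and their labels $(u,d)$ index Schubert classes of $\Omega G$, then $\GW_{\xi\xi'}^\eta$ equals the structure constant of $QH^*(G/H)[q^{-1}]$ for the corresponding classes. The second assumption may be removed. Indeed, choose $d_0\in Q^\vee$ orthogonal to $\Phi_H$ and very negative on the other simple roots. Adding $d_0,d_0,2d_0$ to the three labels $d$ preserves (\ref{Pet}) and both structure constants, and it makes that assumption true.

Finally, we rewrite the condition on $\gamma$. Let $u,v,w$ be minimal representatives with $N_{\lambda\mu}^\nu\GW_{uv}^{w,d}\neq0$, and let $\xi,\xi',\eta$ be the $H$-dominant weights with classes $(\lambda,u,0)$, $(\mu,v,0)$, $(\nu,w,d)$. Then $\ell(u)+\ell(v)=\ell(w)+2(\rho-\rho_H,d)$. Since $\rho-\rho_H$ is orthogonal to $\Phi_H$, Eq.\,(\ref{charge}) gives
\begin{equation}
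j(\lambda,u)+j(\mu,v)-j(\nu,w)=\frac2\kappa\,(\rho-\rho_H,\gamma).
\label{defect}
\end{equation}
By (\ref{eval}), the form $I_{\xi\xi'}^\eta$ is non-zero, so $\gamma$ is a non-negative combination of simple roots. The vector $\rho-\rho_H$ pairs positively with the simple roots outside $\Phi_H$. Hence (\ref{defect}) is non-negative, and it vanishes exactly when $\gamma$ lies in the span of $\Phi_H$.

For $b\in B_\lambda$, a minimal representative $u$ and $d\in Q^\vee/Q_H^\vee$, write $(b,u,d)=b\otimes E_\xi/n(\xi)$, where $\xi$ is the corresponding $H$-dominant weight of type $\lambda$. Inserting Proposition \ref{prop:res} into the definition of the product, we obtain our main result.

\begin{thm}\label{thm:main}
Let $G$ be a compact, simple, simply connected group, $H$ a Levi subgroup and $k\geq0$ an integer. Consider any theory with level $k$ current algebra as in Sec.\,\ref{sec:2}, with $G/G$ algebra $B$. Whenever $N_{\lambda\mu}^\nu\GW_{uv}^{w,d}\neq0$, one has $j(\nu,w)\leq j(\lambda,u)+j(\mu,v)$, so that the charge $j$ filters the algebra $B\otimes QH^*(G/H)[q^{-1}]$. The ring $R$ of chiral primary fields of the Kazama-Suzuki coset by $H$ is the associated graded algebra. Explicitly, for $b\in B_\lambda$ and $b'\in B_\mu$,
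\begin{equation}
(b,u,d_1)\cdot(b',v,d_2)\ =\sum_{\substack{\nu,\,w,\,d\\ j(\nu,w)=j(\lambda,u)+j(\mu,v)}}
\GW_{uv}^{w,d}\ \,\big((b\,b')_\nu,\ w,\ d_1+d_2+d\big).
\end{equation}
\end{thm}

\section{Field identifications and anomalies}
\label{sec:6}

Gauge transformations with winding $p$ act by spectral flow and identify fields \cite{LVW}. They shift $\xi$ to $\xi-\kappa p$, modulo the affine Weyl group of $\h$. For the gauge group $H$, the windings are $p\in Q^\vee/Q_H^\vee$, and the identification amounts to setting $q=1$. In the diagonal model, Theorem \ref{thm:main} then becomes Eq.\,(\ref{main}).

If $H$ is divided by the center of $G$, all $p\in P^\vee/Q_H^\vee$ occur. The weight $\rho-\kappa p$ has labels $(k\varpi,\,u,\,p+u^{-1}\varpi)$. Here $\varpi\equiv-p$ modulo $Q^\vee$ is zero or a minuscule coweight, and $x\mapsto ux+\kappa\varpi$ is the corresponding symmetry of the fundamental alcove. In the diagonal model, let $\mathcal J_p$ be the basis element of $R$ with these labels. Fusion with the simple current $k\varpi$ sends $\lambda$ to $u\lambda+k\varpi$. Multiplication by the Seidel class $\sigma_{[u]}$ sends $\sigma_{[v]}$ to $q^{[(uv)^{-1}\varpi-u^{-1}\varpi]}\sigma_{[uv]}$ \cite{CMP}. Since $u\rho+h^\vee\varpi=\rho$, the two rules combine to the shift $\xi\mapsto\xi-\kappa p$, which preserves $j$.

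Take now the WZW model with target $G/Z$ at an admissible level $k\geq1$. Its sector twisted by $z\in Z$ pairs a weight with its image under the simple current of $z$. Its untwisted sector contains the weights that are trivial on $Z$ \cite{FeGK}. No non-trivial simple current fixes $k\varpi$. Therefore $B_{k\varpi}\neq0$ if and only if $k\varpi$ is trivial on $Z$, and we infer

\begin{prop}
In the diagonal model, $\mathcal J_p\mathcal J_{p'}=\mathcal J_{p+p'}$, and multiplication by $\mathcal J_p$ is the field identification with winding $p$. For the target $G/Z$ and $k\geq1$, the ring $R$ contains a non-zero field with the labels of $\mathcal J_p$ if and only if
\begin{equation}
k\,(p,M)\in\mathbb Z\quad\text{for all }M\in P^\vee\text{ with }e^{2\pi\ii M}\in Z.
\label{anom}
\end{equation}
\end{prop}

\noindent Condition (\ref{anom}), imposed for all $p$, is the untwisted no-anomaly condition of \cite{FGT}. A global gauge anomaly thus shows up in $R$ as a missing identification current. In the diagonal model, the fully identified chiral ring is the quotient of $R$ by the relations $\mathcal J_p=1$.

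\paragraph{Example 1: level zero.} Here $B=\mathbb C$. The condition that $\gamma$ lie in the span of $\Phi_H$ is the condition by which Belkale and Kumar \cite{BK2} defined their deformed quantum product, in their solution of the multiplicative eigenvalue problem. That product is therefore the chiral ring of the gauged free fermions. If $G/H$ is hermitian symmetric, defined by the fundamental coweight $\varpi_H$, then
\begin{equation}
j(\lambda,u)=\frac1\kappa\Big(k\,\ell(u)+h^\vee(\varpi_H,u^{-1}\lambda)\Big).
\label{herm}
\end{equation}
All charges vanish at $k=0$, and $R$ is the undeformed ring $QH^*(G/H)[q^{-1}]$. This is an analogue, for all hermitian symmetric spaces, of Witten's description of the quantum cohomology of Grassmannians by a topological coset model \cite{W2}.

\paragraph{Example 2: level one.} For $\lambda=\mu=\nu=0$, the vector $\gamma$ at level $k$ is the one at level $0$ plus $kd$, modulo the span of $\Phi_H$. Both summands pair non-negatively with $\rho-\rho_H$. For $k\geq1$, only $d=0$ survives, and the fields with $\lambda=0$ multiply by the Belkale-Kumar product on $H^*(G/H)$ \cite{BK1}. If $G$ is simply laced and $k=1$, the simple currents act simply transitively on $P_1$. This subring is then the entire fully identified chiral ring of the diagonal model, for every Levi subgroup. In the hermitian symmetric case, (\ref{herm}) shows that it is the usual ring $H^*(G/H)$, in agreement with \cite{LVW}.

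\paragraph{Example 3: $G=SU(2)$, $H=U(1)$.} With $\lambda=0,\dots,k$, the charges are $j(\lambda,1)=\lambda/\kappa$ and $j(\lambda,s)=(k-\lambda)/\kappa$. Eq.\,(\ref{main}) gives $(\lambda,1)(\mu,1)=(\lambda+\mu,1)$ for $\lambda+\mu\leq k$, and $(\lambda,s)(\mu,s)=(2k-\lambda-\mu,1)$ for $\lambda+\mu\geq k$. The second product comes from curves of degree one, so quantum cohomology is needed at positive level too. The identification $(\lambda,s)\sim(k-\lambda,1)$ returns the ring $\mathbb C[X]/(X^{k+1})$ of the $N=2$ minimal model.

\section{Conclusions}

We have computed the product of chiral primary fields in the Kazama-Suzuki models attached to all flag manifolds of simple groups, at all levels. The ring is the associated graded, with respect to the $U(1)$ charge, of the $G/G$ algebra tensored with the quantum cohomology of $G/H$. The modular invariant enters only through the first factor. Behind this lies a statement about conformal blocks: their restriction to the chiral primary components is an isometry times the square root of a Gromov-Witten invariant, up to factors attached to the individual fields. We worked with the algebraic definition of the coset operator product and did not construct the functional integral of the gauged model. The factors $n(\xi)$, which relate the integral basis of the ring to the orthonormal one, were obtained as products and ratios of convergent integrals. We have not evaluated them in closed form.

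\bigskip
\noindent{\bf\Large Appendices}
\appendix

\section{Selection rule for the fermions}
\label{app:1}

\begin{prop}\label{prop:A}
Let $\xi,\eta$ be regular weights of the same type. Let $X$ be a product of modes of the currents $\hat x$ and of exactly one mode of a fermion $\psi^y$, with $x,y\in\fn_-$. If $\langle\varphi_\eta,X\varphi_\xi\rangle\neq0$, then $\xi\lessdot\eta$.
\end{prop}

The proof reads the hypothesis as a transversality condition, in the spirit of \cite{BK1}. Conservation of $N$ gives $\ell(\eta)=\ell(\xi)+1$. Commute the fermion to the left and split each current as in (\ref{hatx}). We obtain $\langle\Omega_\eta,\psi_aX'\Omega_\xi\rangle\neq0$ for some root $a$ of $\fn_-[t,t^{-1}]$ and some product $X'$ of the fermionic parts of the modes.

The space $F_\ft$ is the semi-infinite exterior algebra of $\fn_-[t,t^{-1}]$. There $\psi_a$ acts by exterior multiplication, the fermionic currents act by the adjoint representation, and $\Omega_\xi$ is the product of the root vectors $e_b$ with $b(\xi)>0$. Let $\fm'$ be the subalgebra spanned by the $e_{-\alpha}t^n$ with $n\geq-C\,{\rm ht}(\alpha)$. For large $C$, it contains all the modes that occur and all the factors of $\Omega_\xi$ and $\Omega_\eta$. For large $C'$, every root vector of its ideal $t^{C'}\fm'$ is a factor of both states. The matrix element may then be computed in the exterior algebra of the finite-dimensional nilpotent Lie algebra $\fm=\fm'/t^{C'}\fm'$.

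Let $\fm_1\subset\fm$ be spanned by the $e_b$ with $b(\xi)>0$, and $\fm_2\subset\fm$ by those with $b(\eta)<0$. Both are subalgebras, and $\dim\fm_1+\dim\fm_2=\dim\fm-1$. Let $\mathsf M,\mathsf M_1,\mathsf M_2$ be the corresponding unipotent groups. The state $\Omega_\xi$ spans the top exterior power of $\fm_1$, and pairing with $\Omega_\eta$ is exterior multiplication by the top power of $\fm_2$. The non-vanishing of the matrix element thus implies that ${\rm Ad}_g\fm_1\cap\fm_2=0$ for some $g\in\mathsf M$.

The torus $\hat T=T^{\mathbb C}\times\mathbb C^*$ acts on $\fm$, with real affine roots as weights. Let $\chi$ be the sum of the weights of $\fm$ minus those of $\fm_1$ and $\fm_2$. If $\xi=w(\lambda+\rho)$ and $\eta=w'(\lambda+\rho)$ with $w,w'$ in the affine Weyl group, then $\chi=w'\hat\rho-w\hat\rho$, where $\hat\rho$ is the affine Weyl vector. We claim that $\chi$ is proportional to a weight of $\fm$.

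The solvable group $(\mathsf M_1\times\mathsf M_2)\rtimes\hat T$ acts on $\mathsf M$, with $\mathsf M_1$ acting on the right and $\mathsf M_2$ on the left. The stabilizer of $g$ meets $\mathsf M_1\times\mathsf M_2$ trivially, so it embeds into $\hat T$. By a count of dimensions, its image has codimension at most one. Maximal tori of a connected solvable group are conjugate under the unipotent radical. Moving $g$ inside $\mathsf M_2\,g\,\mathsf M_1$, we may thus assume that the identity component of the stabilizer is a subtorus $T'\subset\hat T$. It acts by $\chi$ on the normal line $\fm/({\rm Ad}_g\fm_1+\fm_2)$ to the double coset.

If $T'=\hat T$, then $g=1$ and $\chi$ is a weight of $\fm$. Otherwise $T'$ has codimension one and the orbit of $g$ is open. The normal line is then spanned by the image of the Lie algebra of $\hat T$, so $\chi$ is trivial on $T'$. Besides, $\log g\neq0$ is fixed by $T'$, so some weight of $\fm$ is trivial on $T'$. That weight is proportional to $\chi$, which proves the claim.

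Hence $w'\hat\rho-w\hat\rho$ is a non-zero multiple of a real affine root $b$. As $w'\hat\rho$ and $w\hat\rho$ have the same square length, $w'\hat\rho=s_bw\hat\rho$. Therefore $w'=s_bw$ and $\xi\lessdot\eta$.

\section{Rigidity of the Chevalley operators}
\label{app:2}

\begin{prop}\label{prop:B}
Let $c\geq0$ be a function on the covers between regular weights of one type, positive on covers between adjacent alcoves. Suppose that the operators
$E_\xi\mapsto\sum_{\xi\lessdot\eta}c(\xi,\eta)\,(x,\beta(\xi,\eta)^\vee)\,E_\eta$, $x\in\ft$, commute. Then $c(\xi,\eta)=n(\xi)/n(\eta)$ for a positive function $n$, unique up to a factor.
\end{prop}

The argument uses squares of covers, as in the construction of the Bernstein-Gelfand-Gelfand resolution. It has three steps.

\paragraph{Squares.} Let $\xi\lessdot\eta\lessdot\zeta$ and $\xi\lessdot\eta'\lessdot\zeta$ with $\eta\neq\eta'$. We show that
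\begin{equation}
c(\xi,\eta)\,c(\eta,\zeta)=c(\xi,\eta')\,c(\eta',\zeta).
\label{square}
\end{equation}
There is no third intermediate weight. Indeed, after a translation deep into the antidominant chamber, $\ell$ becomes the Coxeter length and our covers become Bruhat covers, and a Bruhat interval of length two has exactly two interior elements. Let $\beta_1,\beta_2$ and $\beta_1',\beta_2'$ be the roots along the two paths. Commutativity gives
\begin{equation}
c(\xi,\eta)c(\eta,\zeta)\ \beta_1^\vee\wedge\beta_2^\vee+c(\xi,\eta')c(\eta',\zeta)\ \beta_1'^\vee\wedge\beta_2'^\vee=0 .
\end{equation}
The same identity holds with $c=1$, by (\ref{chev}). This proves (\ref{square}) unless both bivectors vanish. But then $\xi-\zeta$ would be a positive multiple of both $\beta_1$ and $\beta_1'$, forcing $\beta_1=\beta_1'$ and $\eta=\eta'$.

\paragraph{Adjacent alcoves.} Any two adjacent alcoves form a cover in one of the two orders. Consider the alcoves around a face of codimension two. The affine roots that vanish on the face form a root system of rank two, in which those with negative finite part form a positive system. So $\ell$ restricts, up to a constant, to the length function of a dihedral group. Any two of these alcoves with consecutive lengths form a cover. The two galleries from the lowest to the highest alcove are then connected by a sequence of squares, and by (\ref{square}) they have the same product of the numbers $c$. By the Coxeter presentation of the affine Weyl group, there is a positive function $n$, unique up to a factor, with $c(\xi,\eta)=n(\xi)/n(\eta)$ for adjacent alcoves. Dividing $c$ by this ratio, we may assume that $c=1$ on such covers.

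\paragraph{General covers.} Let $\xi\lessdot\eta=s_a\xi$ with $a=-\beta+n\delta$. Let $\Sigma$ be the set of real affine roots $b$ with $b(\xi)<0<b(\eta)$. It contains $a$. Put ${\rm sg}(b)=1$ if the finite part of $b$ is negative, and ${\rm sg}(b)=-1$ otherwise. Then
\begin{equation}
\sum_{b\in\Sigma}{\rm sg}(b)=\ell(\eta)-\ell(\xi)=1 .
\label{sg}
\end{equation}
The involution $b\mapsto b'=-s_ab$ preserves $\Sigma$ and fixes only $a$. Evaluation at $\eta$ shows that $b+b'$ is a positive multiple of $a$, so ${\rm sg}(b)+{\rm sg}(b')\geq0$. By (\ref{sg}), equality holds for every $b\neq a$.

If the two alcoves are not adjacent, there is $b\neq a$ in $\Sigma$ that defines a wall of the alcove of $\xi$. Then $b'$ defines a wall of the alcove of $\eta$. Put $\xi_1=s_b\xi$ and $\eta_1=s_{b'}\eta=s_a\xi_1$. Both lengths change by ${\rm sg}(b)$. Thus $\xi_1\lessdot\eta_1$, with the smaller set $\Sigma\setminus\{b,b'\}$, and the four weights form a square whose other two sides join adjacent alcoves. Eq.\,(\ref{square}) gives $c(\xi,\eta)=c(\xi_1,\eta_1)$. By induction on $|\Sigma|$, $c=1$ on all covers, which completes the proof.

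\end{document}
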